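\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

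\title[Knapp--Stein conjugates of differential operators]
{Knapp--Stein Conjugates of Differential Operators on Real Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two parabolic subgroups of a real semisimple group $G$ with a common Levi
factor give rise to Knapp--Stein operators between vector-valued principal
series. For generic parameters, we determine all differential operators whose
conjugate by these operators is again differential. If the two subgroups lie
in no common proper parabolic subgroup, they are exactly the $G$-finite ones.
In particular, Clerc's source operator construction works for every $G$ and
every finite-dimensional inducing representation. A closed formula for the
source operators is given, and generic symmetry breaking differential
operators are shown to come from the construction.
\end{abstract}

\maketitle

\section{Introduction}

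Let $G$ be a real semisimple Lie group, and let $P=LN$ and $P'=LN'$ be
parabolic subgroups with the same Levi factor. A finite-dimensional irreducible
representation $V$ of $L$ defines principal series $I_P(V)$ and $I_{P'}(V)$,
and a Knapp--Stein operator $J(V)\colon I_P(V)\to I_{P'}(V)$. If
$D\colon I_P(V)\to I_P(W)$ is a differential operator, its \emph{conjugate}
\begin{equation}\label{conj}
D'=J(W)\circ D\circ J(V)^{-1}
\end{equation}
is in general not local. The main theorem of J.-L.~Clerc's article \cite{c}
states that it is local when $G={\rm SO}_0(1,n+1)$, $V$ and $W$ are characters
and $D$ is the multiplication by the coordinate $x_n$ on $S^n$. Iterating this
\emph{source operator} and restricting to $S^{n-1}$ gives the operators of
A.~Juhl \cite{j}.

The construction originates in \cite{bc}. It has been carried out, each time by
a separate computation, for real Jordan algebras \cite{bck1}, for forms and
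spinors on the sphere \cite{bck2,ck,fos}, and for the minimal principal series
of ${\rm GL}(n+1,\mathbb R)$ \cite{df,dl}; see also \cite{moz} for rank one
groups. Related statements hold for the Fourier transforms on $G/[P,P]$, with
$G$ split. They are due to Gelfand and Graev when $P$ is a Borel subgroup (see
\cite{bbp}), and to C.-H.~Hsu \cite{h1,h2} when $P$ is maximal and $G$ is not
of type $E$ or $F$. These concern line bundles. Ben Sa\"id, Clerc and Koufany
\cite[Section~1]{bck3} ask for a description of all cases in which the
construction leads to a differential operator. They note that the question is
open already for tensor products of general vector-valued representations of
the conformal group. Ditlevsen and Labriet \cite{dl} also point out the absence
of a general result.

Our main result (Theorem~\ref{main}) answers this question for generic $V$ and
$W$, for all $G$, $P$, $P'$, and for $D$ of any order with arbitrary smooth
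coefficients. Let $\q$ be the Lie algebra generated by those of $P$ and $P'$.
\emph{The operator \eqref{conj} is differential if and only if the coefficients
of $D$ are $\q$-finite.} When $\q=\g$, for instance when $P'$ is opposite to
$P$, this means that the $G$-translates of $D$ span a finite-dimensional space.
To our knowledge the ``only if'' part is new even on the sphere
(Corollary~\ref{sphere}). The proof uses no Fourier transform. It compares the
two sides of $J(W)D=D'J(V)$ on the open Bruhat cell.

For multiplication operators we obtain an identity of meromorphic families,
valid without a genericity assumption (Theorem~\ref{mult}). It contains the
theorem of \cite{c} and settles the vector-valued conformal case. Next, for a
reductive subgroup $H$ compatible with $P$, we show that every generic symmetry
breaking differential operator is the restriction of an $H$-covariant operator
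on $G/P$, built from multiplications and Knapp--Stein operators
(Theorem~\ref{complete}). A more explicit statement of this kind was proved in
\cite{dl} for the pair
$({\rm GL}(n+1,\mathbb R),{\rm GL}(n,\mathbb R))$. The last section gives a
second construction of the source operators, as products of first order
operators.

Several ingredients are borrowed. The symbols of Section~3 are a form of the
Berezin symbols of polynomial quantization \cite{m}, and their link with the
Shapovalov pairing appears in \cite{al}. An algebraic relative of the map
$D\mapsto D'$ is the dynamical Weyl group \cite{ev}. Tensoring intertwining
operators with finite-dimensional representations is the method of \cite{vw}
and \cite{fo}, and the use of the Casimir element to split a filtration is
taken from \cite{cs}.

\section{The principal series of $G$ and the Knapp--Stein operators}

Let $G$ have a semisimple Lie algebra and belong to Harish-Chandra's class. This
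includes the connected semisimple groups with finite centre, and the groups
${\rm SL}^\pm(n,\mathbb R)$, to which the case of ${\rm GL}(n,\mathbb R)$
reduces. Gothic letters denote complexified Lie algebras. We write $\cU$ for the
enveloping algebra, and $X\mapsto X^t$ for its anti-automorphism equal to $-1$
on $\g$. Let $K$ be a maximal compact subgroup whose Cartan involution preserves
$L$, and let $A$ be the split component of $L$. A bar denotes the opposite
parabolic subgroup or nilradical. Set
\[
U=N'\cap\bar N,\qquad \fv=\bar\n'\cap\bar\n,\qquad\text{so that}\qquad
\bar\n=\fu\oplus\fv .
\]
Let $\q$ be the parabolic subalgebra generated by $\p$ and $\p'$.

All $L$-modules are complex and finite-dimensional. For such a module $V$, let
$V_P$ be $V$ twisted by the square root of the modular character of $P$, with
$N$ acting trivially. Let
\[
I_P(V)=\{\varphi\in C^\infty(G,V),\ \varphi(gp)=p^{-1}\varphi(g)\ \text{in }V_P
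\text{ for }p\in P\}.
\]
Left translation is denoted by $\pi$ and right differentiation by $R$. The
generalized Verma module
\[
\cM_P(V)=\cU(\g)\otimes_{\cU(\p)}V_P^*\simeq\cU(\bar\n)\otimes V^*
\]
is a $(\g,P)$-module. We call it \emph{simple} if it has no nontrivial subspace
stable under $\g$ and $L$. For $m=X\otimes\xi$ let
$R_m\varphi=\xi(R(X)\varphi)$. Then
\begin{equation}\label{Rm}
R(X)R_m\varphi=R_{Xm}\varphi,\qquad (R_m\varphi)(gp)=(R_{pm}\varphi)(g),
\qquad X\in\g,\ p\in P .
\end{equation}

For $\lambda\in\fa^*$ let $V_\lambda=V\otimes e^\lambda$. Restriction to $K$
identifies all the spaces $I_P(V_\lambda)$, and the action of $\g$ is then
polynomial in $\lambda$. We say that $\lambda$ is \emph{large} if
$\operatorname{Re}\lambda$ lies far enough inside the chamber of $P$. By the
usual estimate for the Iwasawa projection on $\bar N$, for any given $r$, every
$\varphi\in I_P(V_\lambda)$ satisfies
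$\varphi(g\bar n)=O(|\log\bar n|^{-r})$ when $\lambda$ is large. Since
\begin{equation}\label{leftright}
(R(X)\varphi)(g)=\big(\pi(\Ad(g)X^t)\varphi\big)(g),
\end{equation}
the same is true of $R(X)\varphi$, for $X$ of bounded degree.

The following facts are classical \cite{ks,vw}, \cite[Chapter~10]{w}.

\begin{Proposition}
Let $V$ be irreducible.
\begin{enumerate}
\item[$i)$] The integral $J(V_\lambda)\varphi(g)=\int_U\varphi(gu)\,du$
converges for large $\lambda$. It extends to a meromorphic family on $\fa^*$ of
intertwining operators $I_P(V_\lambda)\to I_{P'}(V_\lambda)$.
\item[$ii)$] Let $J'$ be defined by exchanging $P$ and $P'$. There is a
meromorphic function $\eta(V_\lambda)$, not identically zero, such that
$J'(V_\lambda)J(V_\lambda)$ and $J(V_\lambda)J'(V_\lambda)$ both equal
$\eta(V_\lambda)\id$.
\end{enumerate}
\end{Proposition}

An irreducible module $V$ is called \emph{generic} if $\cM_P(V)$ and
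$\cM_{P'}(V)$ are simple, $J(V_\lambda)$ and $J'(V_\lambda)$ are holomorphic at
$\lambda=0$, and $\eta(V)\ne0$. The two Verma modules are simple as soon as the
infinitesimal character $\Lambda$ of $V$ satisfies
$\langle\Lambda,\alpha^\vee\rangle\notin\mathbb Z$ for all roots $\alpha$ of
$\g$ which are not roots of $\fl$ \cite[Section~9.12]{hu}. Hence, for any
irreducible $V$, the module $V_\lambda$ is generic for $\lambda$ outside a
countable union of hypersurfaces.

If $P'=w^{-1}Pw$ with $w$ normalizing $L$, right translation by $w$ identifies
$I_{P'}(V)$ with $I_P(wV)$ and preserves the class of differential operators. So
the Knapp--Stein operators attached to Weyl group elements are included.

\section{Differential operators on $G/P$ and their symbols}

The differential operators $D\colon I_P(V)\to I_P(W)$ with smooth coefficients
are given by
\[
(D\varphi)(g)=(R_{d(g)}\varphi)(g),
\]
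where $d$ is a smooth map from $G$ to a finite-dimensional subspace of
$\cM_P(V)\otimes W_P$ such that $d(gp)=p^{-1}d(g)$ for $p\in P$. The map $d$ is
determined by $D$, and its scalar components are called the \emph{coefficients}
of $D$. The translate $\pi(h)D\pi(h)^{-1}$ corresponds to $d(h^{-1}\cdot)$. We
call $D$ \emph{$G$-finite} if its translates span a finite-dimensional space.

For a subalgebra $\fs\subset\g$, a function $f\in C^\infty(G)$ is
\emph{$\fs$-finite} if $\dim R(\cU(\fs))f<\infty$. An operator is $\fs$-finite
if its coefficients are. By the equivariance of $d$, every differential operator
on $G/P$ is $\p$-finite.

\begin{Lemma}\label{fin}\quad
\begin{enumerate}
\item[$i)$] The space of $\fs$-finite functions is stable under $R(\cU(\g))$.
\item[$ii)$] If $f$ is $\p$-finite, then $n\mapsto f(gn)$ is a polynomial on
$N$, of degree bounded independently of $g$.
\item[$iii)$] A differential operator is $\g$-finite if and only if it is
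$G$-finite.
\item[$iv)$] A function which is $\p$-finite and $\p'$-finite is $\q$-finite.
\end{enumerate}
\end{Lemma}

\begin{proof}
Item $i)$ follows from $\cU(\fs)\g\subset\g\,\cU(\fs)$. As $\n=[\fa,\n]$, Lie's
theorem shows that $\n$ acts nilpotently on any finite-dimensional $\p$-module,
which gives $ii)$.

A finite-dimensional space of functions stable under $R(\g)$ is stable under
right translation by the identity component of $G$, which has finite index. So
the $\g$-finite functions are the matrix coefficients of finite-dimensional
representations of $G$. These are also the functions whose left translates span
a finite-dimensional space, whence $iii)$.

Item $iv)$ is a case of a theorem of Fernando and Kac \cite{f}; here is a direct
argument. Let $\mathcal N$ be the $\g$-module of functions which are both
$\p$-finite and $\p'$-finite. Let $\Sigma$ be the set of elements of $\q$ which
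act locally finitely on $\mathcal N$. It contains $\p\cup\p'$. For
$X\in\n\cup\n'$, the operator $R(X)$ is locally nilpotent on $\mathcal N$, and
\[
e^{R(X)}R(Y)e^{-R(X)}=R(e^{\ad X}Y).
\]
Hence $\Sigma$ is stable under $e^{\ad X}$, and its span is stable under
$\ad X$. This span therefore contains $\fl$ and the subalgebra generated by $\n$
and $\n'$, whose sum is $\q$. Choose a basis $Y_1,\dots,Y_r$ of $\q$ in
$\Sigma$. By the Poincar\'e--Birkhoff--Witt theorem,
$\cU(\q)f=\C[Y_1]\cdots\C[Y_r]f$ is finite-dimensional for every
$f\in\mathcal N$.
\end{proof}

\begin{Theorem}\label{main}
Let $V$ and $W$ be generic, and let $D\colon I_P(V)\to I_P(W)$ be a differential
operator with smooth coefficients. Then $D'=J(W)\circ D\circ J(V)^{-1}$ is a
differential operator if and only if $D$ is $\q$-finite. In that case $D'$ is
also $\q$-finite.

In particular, if $P$ and $P'$ lie in no common proper parabolic subgroup, then
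$D'$ is a differential operator if and only if $D$ is $G$-finite.
\end{Theorem}

The proof occupies Section~4. It requires a way of deforming $D$ with $\lambda$,
which we now describe. Let $\pr\colon\cM_P(V)\to V_P^*$ be the projection along
$\bar\n\cM_P(V)$. The \emph{symbol} of $D$ is
\[
s=\pr\circ\, d\colon G\longrightarrow\Hom(V,W).
\]
It satisfies $s(gl)=l^{-1}s(g)$ for $l\in L$. Define
\[
\gamma\colon\cM_P(V)\longrightarrow\Pol(N)\otimes V_P^*,\qquad
\gamma(m)(n)=\pr(n^{-1}m).
\]
This map is $P$-equivariant, for the action $(n_0F)(n)=F(n_0^{-1}n)$,
$(lF)(n)=l\,F(l^{-1}nl)$ on the right-hand side.

\begin{Lemma}\label{symbol}
Let $V$ be irreducible with $\cM_P(V)$ simple, and let $W$ be any $L$-module.
Then $\gamma$ is bijective. The map $D\mapsto s$ is a bijection from the
differential operators $I_P(V)\to I_P(W)$ onto the smooth $L$-equivariant maps
$G\to\Hom(V,W)$ with $\p$-finite components. Its inverse is given by
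\begin{equation}\label{inv}
d(g)=\gamma^{-1}\big(n\mapsto s(gn)\big).
\end{equation}
\end{Lemma}

\begin{proof}
If $\gamma(m)=0$ then $\pr(\cU(\n)m)=0$, and so $\pr(\cU(\g)m)=0$. Thus
$\ker\gamma$ is a proper submodule, and is zero. The map $\gamma$ commutes with
$A$. The weight spaces of $A$ in $\cU(\bar\n)$ and in $\Pol(N)$ have the same
finite dimensions, namely those in $S(\bar\n)$. Hence $\gamma$ is bijective.

As $N$ acts trivially on $W_P$, we have $\gamma(d(g))(n)=\pr(d(gn))=s(gn)$, which
is \eqref{inv}. Conversely, given $s$, formula \eqref{inv} makes sense by
Lemma~\ref{fin} $ii)$. The map $d$ so defined is $P$-equivariant because
$\gamma$ is.
\end{proof}

\section{The Knapp--Stein operators in the non-compact picture}

In this section $V$ and $W$ are irreducible. Let $\Gamma\subset I_P(V)$ be the
space of sections supported in the open cell $\bar NP/P$. It is stable under
$\g$ and $L$, and restriction identifies it with $C_c^\infty(\bar N,V)$. If $J$
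is holomorphic at $V$, then
\begin{equation}\label{local}
J(V)\varphi(e)=\int_U\varphi(u)\,du,\qquad\varphi\in\Gamma .
\end{equation}
Indeed, if $\varphi|_K$ is kept fixed and $\lambda$ varies, the integral is taken
over a fixed compact set, so it is an entire function of $\lambda$.

For a smooth map $a$ from $U$ to a finite-dimensional subspace of $\cM_P(V)$,
let
\[
\langle a,\varphi\rangle=\int_U(R_{a(u)}\varphi)(u)\,du .
\]
Using $\cM_P(V)=\cU(\fu)\otimes\cU(\fv)\otimes V^*$, write
$a=\sum a_i\,Y_iZ_i\otimes\xi_i$, with scalar functions $a_i$,
$Y_i\in\cU(\fu)$ and $Z_i\in\cU(\fv)$. Set
\[
a^\natural=\sum\big(R(Y_i^t)a_i\big)\,Z_i\otimes\xi_i\colon\
U\longrightarrow\cU(\fv)\otimes V^* .
\]

\begin{Lemma}\label{parts}\quad
\begin{enumerate}
\item[$i)$] $\langle a,\varphi\rangle=\langle a^\natural,\varphi\rangle$ for
$\varphi\in\Gamma$. If $a$ is polynomial, this holds for all
$\varphi\in I_P(V_\lambda)$ when $\lambda$ is large. How large depends only on
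the degrees of the $a_i$, $Y_i$ and $Z_i$.
\item[$ii)$] If $a$ has values in $\cU(\fv)\otimes V^*$ and
$\langle a,\varphi\rangle=0$ for all $\varphi\in\Gamma$, then $a=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Item $i)$ is an integration by parts on the unimodular group $U$. In the second
case it is justified by the decay recalled in Section~2. For $ii)$, note that
$(u,v)\mapsto uv$ is a diffeomorphism from $U\times(\bar N'\cap\bar N)$ onto
$\bar N$. Take $\varphi(uv)=\varphi_1(u)\varphi_2(v)$, where $\varphi_1$ and the
jet of $\varphi_2$ at $e$ are arbitrary.
\end{proof}

We now compute the two sides of the equation $J(W)D=D'J(V)$. Let
$\mathcal T=\Pol(U)\otimes\cU(\fv)\otimes V^*$, and define
\[
\beta\colon\cM_{P'}(V)=\cU(\bar\n')\otimes V^*\longrightarrow\mathcal T,\qquad
\beta(X\otimes\xi)=\big(u\mapsto\Ad(u^{-1})X\otimes\xi\big)^\natural ,
\]
where $\Ad(u^{-1})X\otimes\xi$ is read in $\cM_P(V)$. The map $\beta_\lambda$
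attached to $V_\lambda$ is polynomial in $\lambda$. Next, for a differential
operator $D$ with $d=\sum d_i\,Y_iZ_i\otimes\xi_i\otimes w_i$, let
\[
k_D=\sum\big(R(Y_i^t)d_i\big)\,Z_i\otimes\xi_i\otimes w_i ,
\]
so that $(u\mapsto d(gu))^\natural$ is the map $u\mapsto k_D(gu)$. For
$m\in\cM_{P'}(V)$ and $g\in G$ we have
\begin{align}
\big(R_mJ(V)\varphi\big)(g)&=\big\langle\beta m,\ \pi(g^{-1})\varphi\big\rangle,
\label{DJ}\\
\big(J(W)D\varphi\big)(g)&=\big\langle k_D(g\,\cdot),\ \pi(g^{-1})\varphi\big\rangle,
\label{JD}
\end{align}
in each of the following situations:
\begin{itemize}
\item[(a)] $\pi(g^{-1})\varphi\in\Gamma$, and the Knapp--Stein operator in the
formula is holomorphic;
\item[(b)] $\varphi$ is arbitrary, $V$ and $W$ are twisted by a large $\lambda$,
and, for \eqref{JD}, $d(g\,\cdot)$ is polynomial on $U$.
\end{itemize}
To see this, reduce to $g=e$ by translation. By \eqref{leftright} and the
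intertwining property,
\[
(R(X)J\varphi)(e)=\big(J\pi(X^t)\varphi\big)(e)
=\int_U\big(R(\Ad(u^{-1})X)\varphi\big)(u)\,du ,
\]
and Lemma~\ref{parts} gives \eqref{DJ}. Formula \eqref{JD} is
Lemma~\ref{parts} applied to $\int_U(D\varphi)(u)\,du$. In case (a), both
integral expressions come from \eqref{local}, since $\pi(X^t)$ and $D$ do not
increase supports.

Grade $\cU(\bar\n')\otimes V^*$ and $\mathcal T$ by the weights of $A$, acting
by conjugation on $\cU(\bar\n')$, $\Pol(U)$ and $\cU(\fv)$, and trivially on
$V^*$.

\begin{Lemma}\label{beta}
The map $\beta$ preserves the gradings. If $V$ is generic, it is bijective.
\end{Lemma}

\begin{proof}
The group $A$ acts on $V^*$ by scalars. So $u\mapsto\Ad(u^{-1})X\otimes\xi$ is
homogeneous of the same weight as $X$, and $\natural$ preserves weights. By
\eqref{DJ} and Lemma~\ref{parts} $ii)$,
\[
\ker\beta=\{m,\ (R_mJ(V)\varphi)(e)=0\text{ for all }\varphi\in\Gamma\}.
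\]
This space is stable under $\g$ and $L$, by \eqref{Rm} and because $\Gamma$ is.
It is proper, as $\beta(1\otimes\xi)=1\otimes1\otimes\xi$. Hence it is zero.

The weights of $\fu^*$ are those of $\n\cap\bar\n'$, and
$\bar\n'=(\n\cap\bar\n')\oplus\fv$. Thus the graded pieces on both sides have
the same dimensions as those of $S(\bar\n')\otimes V^*$. These are finite, so
$\beta$ is onto.
\end{proof}

\begin{Proposition}\label{nec}
Let $V$, $W$ be generic, and let $D$, $D'$ be differential operators such that
$J(W)D=D'J(V)$. Then $D'$ is $\q$-finite, and
\begin{equation}\label{key}
k_D(gu)=\big(\beta d'(g)\big)(u),\qquad g\in G,\ u\in U .
\end{equation}
\end{Proposition}

\begin{proof}
Compare \eqref{DJ} and \eqref{JD} in case (a). Lemma~\ref{parts} $ii)$ gives
\eqref{key}.

The components of $k_D$ are right derivatives of coefficients of $D$, so they
are $\p$-finite. By \eqref{key} at $u=e$, they are also linear combinations of
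the coefficients of $D'$, so they are $\p'$-finite. By Lemma~\ref{fin} $iv)$
they are $\q$-finite.

Finally $d'(g)=\beta^{-1}(k_D(g\,\cdot))$. The Taylor coefficients of the
polynomial $k_D(g\,\cdot)$ are values at $g$ of $R(\cU(\fu))$-derivatives of
$k_D$. So the coefficients of $D'$ are linear combinations of such derivatives,
and are $\q$-finite by Lemma~\ref{fin} $i)$.
\end{proof}

A \emph{rational $\q$-finite family} is a family of differential operators
$D_\lambda\colon I_P(V_\lambda)\to I_P(W_\lambda)$ given by a finite sum
$d_\lambda=\sum r_j(\lambda)f_jm_j$. Here the $r_j$ are rational functions, the
$f_j$ are $\q$-finite, and $m_j\in\cU(\bar\n)\otimes V^*\otimes W$.

\begin{Proposition}\label{suf}
Let $V$, $W$ be any irreducible modules, and let $D_\lambda$ be a rational
$\q$-finite family. The formula
\begin{equation}\label{dprime}
d'_\lambda(g)=\beta_\lambda^{-1}\big(u\mapsto k_{D_\lambda}(gu)\big)
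\end{equation}
defines a rational $\q$-finite family
$D'_\lambda\colon I_{P'}(V_\lambda)\to I_{P'}(W_\lambda)$, and
\begin{equation}\label{mero}
J(W_\lambda)\circ D_\lambda=D'_\lambda\circ J(V_\lambda)
\end{equation}
as meromorphic families. The family $D'_\lambda$ is regular at every point where
$D_\lambda$ is regular and $V_\lambda$ is generic.
\end{Proposition}

\begin{proof}
The $f_j$ and their derivatives are $\p'$-finite. So $d_\lambda(g\,\cdot)$ and
$k_{D_\lambda}(g\,\cdot)$ are polynomials on $U\subset N'$, of degree bounded
independently of $g$ and $\lambda$. Only finitely many graded pieces of
$\mathcal T$ are therefore involved. On these, $\beta_\lambda^{-1}$ is rational,
and it is regular when $V_\lambda$ is generic (Lemma~\ref{beta}). As in the
previous proof, $d'_\lambda$ is a finite sum of $\q$-finite functions with
rational coefficients.

Fix $g$ and $\varphi|_K$. For large $\lambda$ outside the poles, \eqref{DJ} and
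\eqref{JD} in case (b) give
\begin{equation}\label{pt}
\big(J(W_\lambda)D_\lambda\varphi\big)(g)
=\big(R_{d'_\lambda(g)}J(V_\lambda)\varphi\big)(g).
\end{equation}
Both sides are meromorphic in $\lambda$, so the identity persists.

It remains to check that $d'_\lambda$ is $P'$-equivariant. By rationality we may
assume that $V_\lambda$ and $W_\lambda$ are generic. The left side of
\eqref{pt}, as a function of $g$, lies in $I_{P'}(W_\lambda)$. Let $p\in P'$ and
$m=p\,d'_\lambda(gp)-d'_\lambda(g)$. By \eqref{Rm},
$(R_mJ(V_\lambda)\varphi)(g)=0$ for all $\varphi$. Then $\beta_\lambda m=0$ by
\eqref{DJ} and Lemma~\ref{parts} $ii)$, and so $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that $D$ is $\q$-finite, and let $s$ be its symbol. Since
$\Hom(V_\lambda,W_\lambda)=\Hom(V,W)$ as $L$-modules, Lemma~\ref{symbol} provides,
for generic $V_\lambda$, an operator
$D_\lambda\colon I_P(V_\lambda)\to I_P(W_\lambda)$ with the same symbol $s$. The
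map $\gamma_\lambda$ is graded, polynomial in $\lambda$ and invertible at $0$.
By \eqref{inv}, $D_\lambda$ is thus a rational family, regular at $0$, with
$D_0=D$. Its coefficients are linear combinations of $R(\cU(\n))$-derivatives of
$s$, so it is $\q$-finite. All terms of \eqref{mero} are regular at $\lambda=0$.
Hence $D'=D'_0$ is a $\q$-finite differential operator.

Conversely, assume that $D'$ is a differential operator. Compose
$J(W)D=D'J(V)$ with $J'(W)$ on the left and $J'(V)$ on the right to get
\[
J'(W)\circ D'=\frac{\eta(W)}{\eta(V)}\,D\circ J'(V).
\]
Proposition~\ref{nec}, with $P$ and $P'$ exchanged, shows that $D$ is
$\q$-finite. The last assertion of the theorem follows from Lemma~\ref{fin}
$iii)$.
\end{proof}

\begin{Remark}
If $P$ and $P'$ lie in a proper parabolic subgroup $Q$, every smooth function on
$G/Q$ commutes with $J(V)$. So the hypothesis in the last assertion of
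Theorem~\ref{main} cannot be removed.
\end{Remark}

\section{The source operators}

Let $E$ be a finite-dimensional irreducible representation of $G$. Then $E^N$ is
a weight space $E_\chi$ for $\fa$. Let $V$, $W$ be irreducible $L$-modules, and
let $j\colon V\to E^N\otimes W$ be a nonzero $L$-map. For $\epsilon\in E^*$,
define the \emph{multiplier}
\begin{equation}\label{M}
M\colon I_P(V_\lambda)\longrightarrow I_P(W_\lambda),\qquad
M\varphi(g)=\big((\epsilon\circ g)\otimes\id\big)\,j\varphi(g).
\end{equation}
It commutes with the stabilizer of $\epsilon$ in $G$.

Every $G$-finite operator of order $0$ is a sum of multipliers. Indeed, its
translates span a sum of irreducible modules $E^*$. On each of them, evaluation
at $e$ is a $P$-map $E^*\to\Hom(V,W)$, that is, an element of
$\Hom_L(V,E^N\otimes W)$. So when $\q=\g$ and $V$, $W$ are generic, the operators
of order $0$ with a differential conjugate are exactly the sums of multipliers.

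\begin{Theorem}\label{mult}
For every multiplier $M$ there is a rational family $\mathbf D_\lambda$ of
$G$-finite differential operators such that, as meromorphic families,
\begin{equation}\label{source}
J(W_\lambda)\circ M\circ J'(V_\lambda)=\eta(V_\lambda)\,\mathbf D_\lambda .
\end{equation}
If $X'\in\fa$ is real and $\alpha(X')\ge1$ for all roots $\alpha$ of $\fa$ in
$\n'$, the order of $\mathbf D_\lambda$ is at most $\max(\chi'-\chi)(X')$, where
$\chi'$ runs over the weights of $\fa$ in $E$.
\end{Theorem}

\begin{proof}
Apply Proposition~\ref{suf} to the constant family $M$, and compose \eqref{mero}
with $J'(V_\lambda)$. Here $k_M(g)=((\epsilon\circ g)\otimes\id)j$. Its
components are $\g$-finite, hence so are those of \eqref{dprime}.

The polynomial $u\mapsto k_M(gu)$ involves only the weights $\chi-\chi'$. By
Lemma~\ref{beta}, the same is true of $d'_\lambda(g)$. A monomial of weight
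$\chi-\chi'$ in $\cU(\bar\n')$ has degree at most $(\chi'-\chi)(X')$.
\end{proof}

If a scalar multiple of the left side of \eqref{source} is holomorphic at a
point, generic or not, then its value there is a limit of differential operators
of bounded order. It is therefore a differential operator.

Consider $G={\rm SO}_0(1,n+1)$ and $P'=\bar P$, with the notation of \cite{c}.
Thus $\pi_\lambda$ is the representation $I_P(e^{\lambda-n/2})$, realized on
$C^\infty(S^n)$. Up to a nowhere vanishing entire factor, $J$ becomes
$\Gamma(\lambda-\frac n2)I_\lambda$, where
\[
I_\lambda\varphi(x)=\frac1{\Gamma(\lambda-\frac n2)}
\int_{S^n}|x-y|^{2\lambda-2n}\varphi(y)\,dy .
\]
Theorem~\ref{mult} with $E=\C^{n+2}$ is the statement that
$I_{n-\lambda-1}\circ x_n\circ I_\lambda$ is a differential operator for all
$\lambda$, which is the main theorem of \cite{c}. Theorem~\ref{main} adds a
converse.

\begin{Corollary}\label{sphere}
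Let $\lambda,\lambda+\nu\notin\frac12\mathbb Z$, and let $f\in C^\infty(S^n)$ be
nonzero. Then $I_{n-\lambda-\nu}\circ f\circ I_\lambda$ is a differential
operator if and only if $\nu$ is a non-negative integer and $f$ is the
restriction of a polynomial of degree at most $\nu$.
\end{Corollary}

\begin{proof}
The product $I_\lambda I_{n-\lambda}$ is a nonzero constant multiple of
$(\Gamma(\lambda)\Gamma(n-\lambda))^{-1}\id$ \cite[Section~2]{c}. Together with
the criterion for simplicity in Section~2, this shows that $\pi_{n-\lambda}$ and
$\pi_{n-\lambda-\nu}$ are generic. As an operator between these representations,
$f$ transforms like a vector of $\pi_{-\nu}$. It is classical that $\pi_{-\nu}$
has a nonzero finite-dimensional subrepresentation only for $\nu\in\mathbb N$,
and that this is then the space of polynomials of degree at most $\nu$. Now
apply Theorem~\ref{main}.
\end{proof}

Some restriction on the parameters is needed. If $\lambda\in\frac n2-\mathbb N$
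and $\lambda+\nu\in\frac n2+\mathbb N$, both Knapp--Stein operators are
differential, and every $f$ gives a differential operator.

The next result settles the vector-valued question of \cite{bck3}.

\begin{Corollary}
Let $G_1={\rm Spin}_0(1,n+1)$, and let $\tau_1$, $\tau_2$ be any irreducible
representations of ${\rm Spin}(n)$. On the tensor product of the two principal
series of $G_1$ attached to $\tau_1$ and $\tau_2$, conjugate the multiplication
by $|x-y|^2$ by the Knapp--Stein operators. The result is a rational family of
$G_1$-covariant differential operators on $S^n\times S^n$, of order at most $4$.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{mult} to $G=G_1\times G_1$, $P'=\bar P$ and
$E=\C^{n+2}\boxtimes\C^{n+2}$. Take for $\epsilon$ twice the Lorentzian form,
which is invariant under the diagonal subgroup. Its value on
$(1,x)\otimes(1,y)$ is $|x-y|^2$. The weights of $\C^{n+2}$ are $1,0,-1$, so the
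bound on the order is $2+2$.
\end{proof}

\section{Symmetry breaking differential operators}

In this section $G$ is an open subgroup of the real points of a connected
semisimple complex algebraic group $G_\C$. Likewise $H\subset G$ is open in the
real points of a connected reductive subgroup $H_\C$ defined over $\mathbb R$. We
assume that $P$ is \emph{compatible} with $H$: for some real
$X_0\in\fa\cap\mathfrak h$, the algebra $\fl$ is the kernel of $\ad X_0$, and
$\n$ is the sum of its eigenspaces with positive eigenvalue. Then
$P_H=P\cap H=L_HN_H$ is parabolic in $H$, and $L_H$ is Zariski dense in the
connected group $L_{H,\C}$.

Let $Z$ be an $L_H$-module, on which $N_H$ acts trivially. A \emph{symmetry
breaking differential operator} is an $H$-equivariant differential operator from
$I_P(V)$ to the sections of $H\times_{P_H}Z$. By the duality theorem of
\cite{kp}, these are the operators
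\[
T\varphi=(R_t\varphi)|_H,\qquad t\in(\cM_P(V)\otimes Z)^{P_H}.
\]
Below, $J$ denotes the Knapp--Stein operator from $I_{\bar P}$ to $I_P$, and
genericity refers to the pair $(\bar P,P)$.

\begin{Theorem}\label{complete}
Let $V$ be irreducible with $\cM_P(V)$ simple, and let $T$ be a symmetry breaking
differential operator.
\begin{enumerate}
\item[$i)$] There are an $L$-module $W$, an $L_H$-map $b\colon W_P\to Z$ and a
$G$-finite, $H$-covariant differential operator $D\colon I_P(V)\to I_P(W)$ such
that $T\varphi=b\circ(D\varphi)|_H$.
\item[$ii)$] Assume moreover that all irreducible constituents of $C\otimes V$
are generic, for every rational $L_\C$-module $C$. Then $D$ can be chosen to be
a finite sum
\[
D=\sum_iM_i\circ J(W_1)\circ\overline M_i\circ J(V)^{-1},
\]
where $W_1$ is a semisimple $L$-module, and $M_i$ and $\overline M_i$ are
$G$-finite operators of order $0$ on $G/P$ and $G/\bar P$ respectively.
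\end{enumerate}
\end{Theorem}

For any irreducible $V$, the hypotheses hold for $V_\lambda$ when $\lambda$ lies
outside a countable union of hypersurfaces.

\begin{proof}
$i)$ The element $\gamma(t)\in\Pol(N)\otimes\Hom(V_P,Z)$ is $P_H$-invariant. The
span $B_0\subset\Pol(N)$ of its components is therefore stable under
$L_{H,\C}$, and consists of left $N_{H,\C}$-invariant polynomials. Choose a
finite-dimensional $L_\C$-stable space $B\supset B_0$ of polynomials and an
$L_{H,\C}$-equivariant projection $\varpi\colon B\to B_0$. Let $C=B^*$ and
$W=C\otimes V$, and define $f\colon N_\C\to C$ by $f(n)(y)=(\varpi y)(n)$ for
$y\in B$. Then
\[
f(n_Hn)=f(n),\qquad f(lnl^{-1})=lf(n),\qquad n_H\in N_{H,\C},\ l\in L_{H,\C}.
\]
Viewed in $B\otimes\Hom(V_P,Z)$, the element $\gamma(t)$ is an $L_H$-map
$b\colon W_P\to Z$, and
\begin{equation}\label{b}
b(f(n)\otimes v)=\gamma(t)(n)v .
\end{equation}

Extend $f$ to $P_\C$ by $f(nl)=l^{-1}f(n)$. The extension is left invariant
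under $H_\C\cap P_\C=L_{H,\C}N_{H,\C}$. So $f(hp)=f(p)$ defines a regular map on
$H_\C P_\C$, which is the quotient of $H_\C\times P_\C$ by this subgroup. The set
$H_\C P_\C$ is closed in the affine variety $G_\C$, because
$H_\C/(H_\C\cap P_\C)$ is projective. Hence the restriction map
\[
\C[G_\C]\otimes C\longrightarrow\C[H_\C P_\C]\otimes C
\]
is onto. It remains onto on the invariants of the reductive group
$H_\C\times L_\C$. We obtain a regular extension $f\colon G_\C\to C$ with
$f(hgl)=l^{-1}f(g)$.

Let $D$ be the operator with symbol $s(g)=f(g)\otimes\id_V$
(Lemma~\ref{symbol}). By \eqref{inv}, it is $G$-finite and $d$ is left
$H$-invariant, so $D$ is $H$-covariant. By \eqref{inv} and \eqref{b},
$\gamma(b\,d(e))=\gamma(t)$. Thus $b\,d(h)=b\,d(e)=t$ for all $h\in H$, which
proves $i)$.

$ii)$ Let $\Delta(g)$ be the determinant of $\Ad(g)|_\n$ followed by the
projection onto $\n$ along $\bar\p$. Its non-vanishing locus in $G_\C$ is
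$\bar N_\C L_\C N_\C$, and $\Delta(\bar nln)=\delta(l)$, where
$\delta(l)=\det\Ad(l)|_\n$. For $x^{-1}y=\bar nln$, set
\[
F(x,y)=\Delta(x^{-1}y)^r\,f(x\bar n).
\]
For $r$ large enough, $F$ extends to a regular map on $G_\C\times G_\C$. It
satisfies $F(x,x)=f(x)$ and
\[
F(x,yln)=\delta(l)^rF(x,y),\qquad F(xl\bar n,y)=\delta(l)^{-r}l^{-1}F(x,y).
\]
So $F(x,y)=\sum f_i(y)\bar f_i(x)$, where the regular maps
$f_i\colon G_\C\to\C$ and $\bar f_i\colon G_\C\to C$ obey these two rules
respectively. Let $W_1=\delta^r\otimes C\otimes V$. Multiplication by
$\bar f_i\otimes\id_V$ and by $f_i$ gives $G$-finite operators
\[
\overline M_i\colon I_{\bar P}(V)\to I_{\bar P}(W_1),\qquad
M_i\colon I_P(W_1)\to I_P(W).
\]

Apply Theorem~\ref{main} to the pair $(\bar P,P)$ and to each summand of $W_1$.
It shows that $D_i=J(W_1)\overline M_iJ(V)^{-1}$ is a differential operator. For
this pair $\fv=0$. Moreover $(\beta m)(e)=\pr(m)$, because $\beta$ is graded and
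a polynomial of nonzero weight vanishes at $e$. By \eqref{key} at $u=e$, the
symbol of $D_i$ is $\bar f_i\otimes\id_V$. The symbol of $\sum M_iD_i$ is then
$\sum f_i\bar f_i\otimes\id_V=s$, and Lemma~\ref{symbol} gives $D=\sum M_iD_i$.
\end{proof}

\begin{Remark}
The sum in $ii)$ is $H$-covariant, but its individual terms need not be. The
theorem makes no claim when $\cM_P(V)$ is not simple.
\end{Remark}

\section{The operator $\mathbf D_\lambda$ in terms of the Casimir element}

We return to the setting of Theorem~\ref{mult} and give a second proof of
\eqref{source}, which also produces a closed formula.

For an irreducible $L$-module $Z$, the Casimir element of $\g$ acts on $I_P(Z)$
and $I_{P'}(Z)$ by the same scalar $c(Z)$. If $\fa$ acts on $Z$ by $\mu$, then
\[
c(Z_\lambda)=c(Z)+2\langle\lambda,\mu\rangle+\langle\lambda,\lambda\rangle .
\]
On $E\otimes I_{P'}(W_\lambda)$, the Casimir element acts by the first order
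differential operator
\[
\Omega_\lambda=c_E+c(W_\lambda)+2\sum_iX_i\otimes\pi(X^i).
\]
Here $c_E$ is its eigenvalue on $E$, and $(X_i)$, $(X^i)$ are dual bases of $\g$.

Let $E_+$ be the sum of the weight spaces $E_{\chi'}$ such that $\chi'-\chi$ is a
non-empty sum of roots of $\n'$. It is a $P'$-submodule of $E$. For each such
$\chi'$, choose one irreducible constituent $Z$ of $E_{\chi'}\otimes W$ for each
value taken by $c(Z)$. Let $\mathcal Z$ be the resulting finite list. For
$Z\in\mathcal Z$,
\[
c(V_\lambda)-c(Z_\lambda)=c(V)-c(Z)+2\langle\lambda,\chi-\chi'\rangle
\]
is a non-constant affine function of $\lambda$. Finally, define an operator of
order $0$ in the compact picture by
\[
\iota_K\colon I_{P'}(V_\lambda)\longrightarrow E\otimes I_{P'}(W_\lambda),\qquad
(\iota_K\psi)(k)=(k\otimes\id)\,j\psi(k),\quad k\in K .
\]

\begin{Proposition}
The source operator of Theorem~\ref{mult} is given by
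\[
\mathbf D_\lambda=(\epsilon\otimes\id)\circ\prod_{Z\in\mathcal Z}
\frac{\Omega_\lambda-c(Z_\lambda)}{c(V_\lambda)-c(Z_\lambda)}\circ\iota_K .
\]
\end{Proposition}

\begin{proof}
The formula $\iota\varphi(g)=(g\otimes\id)j\varphi(g)$ defines a $G$-map
$\iota\colon I_P(V_\lambda)\to E\otimes I_P(W_\lambda)$, and
$M=(\epsilon\otimes\id)\iota$. Let $\lambda$ be large and set
$\Psi=(\id\otimes J(W_\lambda))\iota\varphi$. As $\varphi\mapsto\Psi$ is a
$G$-map, $\Omega_\lambda\Psi=c(V_\lambda)\Psi$.

Identify $E\otimes I_{P'}(W_\lambda)$ with the representation induced from the
$P'$-module $E\otimes(W_\lambda)_{P'}$, by
$\Phi\mapsto\big(g\mapsto(g^{-1}\otimes\id)\Phi(g)\big)$. Then $\Psi$ becomes
\[
g\longmapsto\int_U(u\otimes\id)\,j\varphi(gu)\,du .
\]
Since $(u-1)E_\chi\subset E_+$ for $u\in N'$, this integral is congruent to
$j\big(J(V_\lambda)\varphi(g)\big)$ modulo $E_+\otimes W$. Hence
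$\Psi-\iota_KJ(V_\lambda)\varphi$ has values in $E_+\otimes W$ on $K$, and
therefore on $G=KP'$.

The representation induced from $E_+\otimes(W_\lambda)_{P'}$ has a filtration
with subquotients $I_{P'}(E_{\chi'}\otimes W_\lambda)$, and each
$E_{\chi'}\otimes W$ is a semisimple $L$-module. So this representation is
annihilated by $\prod_Z(\Omega_\lambda-c(Z_\lambda))$. It follows that
\[
\prod_{Z\in\mathcal Z}\big(c(V_\lambda)-c(Z_\lambda)\big)\,\Psi
=\prod_{Z\in\mathcal Z}\big(\Omega_\lambda-c(Z_\lambda)\big)\,
\iota_KJ(V_\lambda)\varphi .
\]
Apply $\epsilon\otimes\id$, which maps $\Psi$ to $J(W_\lambda)M\varphi$. Then
continue meromorphically in $\lambda$ and compose with $J'(V_\lambda)$.
\end{proof}

For the multiplier $x_n\colon\pi_{n-\lambda}\to\pi_{n-\lambda-1}$ on $S^n$, the
list $\mathcal Z$ has two elements. The two denominators are proportional to
$\lambda$ and $2\lambda-n+2$. The product of the two first order factors is a
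meromorphic multiple of Clerc's operator, whose expression on $\mathbb R^n$ is
$\xi_n\sum_i\partial_{\xi_i}^2+(2\lambda-n+2)\partial_{\xi_n}$.

\end{document}
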